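\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}

\title{Learning Sparse Mixtures of Permutations\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown distribution on $S_n$ is supported on at most $k$ permutations, and each sample is multiplied by an independent random permutation before it is observed. When this noise is a product of $t$ random transpositions on average, De, O'Donnell and Servedio learned the distribution in time $n^{O(\log k)}$. We give an algorithm with running time
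$$\poly(n)\,k^{O(1+t/n)},$$
and we prove that the order of the exponent is optimal. In particular, the problem is solvable in polynomial time for $t=O(n)$. The algorithm applies to every continuous-time random walk whose steps move a bounded number of points. It does not need the noise to be a class function, an assumption whose removal those authors left for future work. We also obtain a polynomial-time algorithm for Cayley--Mallows noise with parameter $q=\Omega(n)$, provided that $q\geq 25\log_2k$.
\end{abstract}

\section{Introduction}

Recovering a mixture from noisy samples is a basic problem of learning theory. A well-studied instance is the \emph{population recovery} problem of Dvir, Rao, Wigderson and Yehudayoff~\cite{DRWY}. Here an unknown distribution is supported on $k$ strings in $\{0,1\}^n$, and the bits of each sample are erased or flipped independently. Moitra and Saks~\cite{MS} gave a polynomial-time algorithm for erasures at any fixed rate. For bit flips at a fixed rate, Wigderson and Yehudayoff~\cite{WY} obtained the dependence $k^{O(\log k)}$. Lovett and Zhang~\cite{LZ} reduced it to $k^{O(\log\log k)}$, and De, Saks and Tang~\cite{DST} reached polynomial time.

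For ranking data, strings are replaced by permutations. Let $f$ be an unknown distribution on $S_n$, and let $K$ be a known distribution on $S_n$, called the \emph{noise}. A sample is a product $\pi x$, where $\pi\sim K$ and $x\sim f$ are independent. We call $f$ a \emph{$(k,\eps)$-mixture} if its support has at most $k$ elements, each of probability at least $\eps$. An algorithm \emph{learns $(k,\eps)$-mixtures under $K$} if, with probability at least $1-\delta$, it outputs a distribution within total variation distance $\eps$ of $f$. We always assume $k\geq2$.

De, O'Donnell and Servedio~\cite{DOS} studied this problem for three families of noise. In the \emph{heat kernel} $H_t$, the permutation $\pi$ is a product of independent uniform transpositions, whose number is Poisson with mean $t$. In the \emph{Cayley--Mallows} model $M_q$, the probability of $\pi$ is proportional to $q^{\cyc(\pi)}$, where $\cyc(\pi)$ is its number of cycles. In \emph{symmetric noise}, a random subset is shuffled uniformly. For the heat kernel with $t=O(n\log n)$, their algorithm runs in time
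\begin{equation}\label{eq:DOS}
\poly\bigl(n^{\log k},1/\eps,\log(1/\delta)\bigr),
\end{equation}
and they proved quasipolynomial bounds of the same kind for the other two families. Their analysis uses the representation theory of $S_n$ and the fact that all three families are class functions. They left noise that is not a class function as a challenge for future work.

Here, we remove the quasipolynomial factor, and we do so for random walks with no symmetry at all. Let $\sigma$ run over a given list of permutations, called \emph{steps}, with rates $\lambda_\sigma\geq0$. Start at the identity, multiply on the left by $\sigma$ at rate $\lambda_\sigma$, and stop at time $1$. We call the resulting distribution a \emph{walk noise} of \emph{width} $w\geq2$ and \emph{intensity} $\tau$ if each step moves at most $w$ points and
$$\sum_{\sigma:\ \sigma(j)\neq j}\lambda_\sigma\leq\tau\qquad\text{for every }j\in[n].$$
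The heat kernel $H_t$ has width $2$ and intensity $2t/n$. Other examples are the interchange process on any weighted graph, such as diffusion by adjacent transpositions, and the walk generated by all cycles of a fixed length.

\begin{theorem}\label{thm:walk}
Under a walk noise of width $w$ and intensity $\tau$ with $N$ steps, $(k,\eps)$-mixtures can be learned in time
$$\poly\bigl(n,N,1/\eps,\log(1/\delta)\bigr)\cdot k^{O(\tau+\log w)}.$$
In particular, under $H_t$ they can be learned in time $\poly(n,1/\eps,\log(1/\delta))\cdot k^{O(1+t/n)}$.
\end{theorem}

All implied constants are absolute. Thus Theorem~\ref{thm:walk} recovers \eqref{eq:DOS} when $t=O(n\log n)$, improves it when $t=o(n\log n)$, and is polynomial when $t=O(n)$. Our second result shows that the exponent has the right order, even without any limit on computation.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $t\geq1600n$ and $k=2^{\lfloor n/2\rfloor-1}$. Suppose that, for every $f$ that is uniform on $k$ permutations, an algorithm given samples under $H_t$ outputs with probability at least $2/3$ a distribution at total variation distance less than $1/2$ from $f$. Then it uses at least $\frac16k^{t/(800n)}$ samples.
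\end{theorem}

Consequently, the heat kernel problem has a bound polynomial in $n$, $k$ and $1/\eps$, valid for all $k$, if and only if $t=O(n)$. The Cayley--Mallows model is not given by a walk of bounded width, but the same recovery procedure applies to it.

\begin{theorem}\label{thm:mallows}
If $q\geq25\log_2k$, then under $M_q$, $(k,\eps)$-mixtures can be learned in time
$$\poly\bigl(n,1/\eps,\log(1/\delta)\bigr)\cdot k^{O(\log(2+n/q))}.$$
\end{theorem}

Some condition relating $q$ and $k$ is necessary, since mixtures with many components are not identifiable when $q$ is an integer~\cite{DOS}. We do not claim that the exponent in Theorem~\ref{thm:mallows} is optimal, and we do not treat symmetric noise.

There is related work on mixtures of Mallows models for the Kendall distance, by Liu and Moitra~\cite{LM} and by Mao and Wu~\cite{MW}. It concerns a different noise, and gives polynomial-time algorithms for a fixed number of components.

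The plan of our algorithm is due to Lovett and Zhang~\cite{LZ}: suppress the components far from a given centre by a filter, and estimate low-order moments of what remains by conjugating a local operator with the noise. Growing the support one position at a time goes back to~\cite{DRWY}, and was used for permutations in~\cite{DOS}. On the cube, conjugation keeps an operator local because the coordinates are independent. This fails for permutations. The usual expansion in nested commutators, familiar from quantum spin systems~\cite{Rob}, is in general guaranteed to converge uniformly in $n$ only for weak noise. We overcome this by erasing most of the sample on purpose, which gives convergence at every intensity.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and recalls the standard facts that we need. Section~\ref{sec:recovery} proves a moment inequality for sparse functions and turns it into a recovery theorem under two conditions on the noise. Section~\ref{sec:noise} treats the individual models. We prove Theorem~\ref{thm:walk} in Section~\ref{subsec:walk}, Theorem~\ref{thm:mallows} in Section~\ref{subsec:mallows} and Theorem~\ref{thm:lower} in Section~\ref{subsec:lower}. An estimate on cycle lengths is deferred to Appendix~\ref{app:cycles}.

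\section{Preliminaries}\label{sec:prelim}

\subsection{Signed Measures and Sampling}

Let $\cZ$ be the set of maps $z:[n]\to[n]\cup\{*\}$, where $*$ marks an erased position. It contains $S_n$, and $S_n$ acts on it by $\sigma z=\sigma\circ z$, with $\sigma(*)=*$. We write signed measures as formal linear combinations, so that they form the space $\R[\cZ]$. The group algebra $\R[S_n]$ acts on this space, and the law of a sample is $Kf$. The norm $\|\cdot\|_1$ is submultiplicative on $\R[S_n]$. A walk noise is the element
$$H=e^{\cL},\qquad \cL=\sum_\sigma\lambda_\sigma(\sigma-1).$$

We identify a map with its graph. For a partial injection $\alpha$ of $[n]$, define the projection $P_\alpha$ on $\R[\cZ]$ by $P_\alpha z=z$ if $\alpha\subseteq z$, and $P_\alpha z=0$ otherwise. It commutes with every permutation that fixes all the values of $\alpha$.

A linear map $A:\R[S_n]\to\R[\cZ]$ has \emph{cost} $C$ if an efficient randomized procedure, given $z\in S_n$, returns a number $W$ with $|W|\leq C$ and an element $z'\in\cZ$ such that $\E[Wz']=Az$. Here \emph{efficient} means expected time polynomial in $n$, and also in $N$ and $\tau$ for a walk noise. We treat real arithmetic and sampling from explicit one-dimensional distributions as unit operations. Expected running times can be made worst-case by truncation, at the price of a slightly larger failure probability.

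\subsection{The Group Algebra of the Symmetric Group}

For $V\subseteq[n]$, let $S_V$ be the subgroup of permutations that fix every point outside $V$. Let $e_V\in\R[S_n]$ be the uniform distribution on $S_V$. Then $e_Ve_U=e_Ue_V=e_V$ for $U\subseteq V$. Put
$$Q_V=\sum_{\pi\in S_V}q^{\cyc(\pi|_V)}\pi,$$
so that $M_q=Q_{[n]}/\bigl(q(q+1)\cdots(q+n-1)\bigr)$. The next lemma expresses the insertion of a new point into the cycles of a permutation.

\begin{lemma}[Jucys~\cite{Jucys}]\label{lem:jucys}
Let $j\notin V$ and $X=\sum_{v\in V}(v\,j)$. Then $X$ commutes with $S_V$, and
$$Q_{V\cup\{j\}}=(q+X)Q_V,\qquad (1+X)e_V=(|V|+1)\,e_{V\cup\{j\}}.$$
\end{lemma}

\subsection{Tail Bounds}

We use the following inequalities without proof.

\begin{lemma}[Hoeffding~\cite{Hoeffding}]\label{lem:hoeffding}
Let $S$ be a sum of $u$ independent random variables, each lying in an interval of length $b$. Then $\Pr[|S-\E S|\geq a]\leq2\exp(-2a^2/(ub^2))$. If instead $S$ is hypergeometric, then $\Pr[S\leq\frac12\E S]\leq\exp(-\frac18\E S)$.
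\end{lemma}

\section{A Recovery Bound for Sparse Mixtures}\label{sec:recovery}

\subsection{Moments of Sparse Functions}

For a real function $g$ on the subsets of a finite set, define its \emph{moments} by
$$\widehat g(\alpha)=\sum_{x\supseteq\alpha}g(x),\qquad\text{and put}\qquad m_d(g)=\max_{|\alpha|\leq d}|\widehat g(\alpha)|.$$
A function with at most $2^d$ nonzero values is determined by its moments of order at most $d$, as in~\cite{WY}. We need a quantitative form of this fact, and we begin with a small ground set.

\begin{lemma}\label{lem:small}
If a function $g$ on the subsets of $[M]$ has at most $2^d$ nonzero values, then $\|g\|_1\leq5^M m_d(g)$.
\end{lemma}

\begin{proof}
We use induction on $M$. If $M=0$ or $d=0$, then $\|g\|_1=|\widehat g(\varnothing)|$. Otherwise, for $x\subseteq[M-1]$, put $g_0(x)=g(x)$, $g_1(x)=g(x\cup\{M\})$ and $\bar g=g_0+g_1$. The moments of $\bar g$ and $g_1$ at $\alpha$ are $\widehat g(\alpha)$ and $\widehat g(\alpha\cup\{M\})$, respectively. Hence $m_d(\bar g)\leq m_d(g)$, and $m_{d-1}(g_i)\leq2m_d(g)$ for $i=0,1$. Choose $i$ so that $g_i$ has at most $2^{d-1}$ nonzero values. Then
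$$\|g\|_1\leq\|\bar g\|_1+2\|g_i\|_1\leq5^{M-1}(1+4)\,m_d(g).\qedhere$$
\end{proof}

The next lemma allows any ground set, provided that the sets in the support are small. It sharpens the corresponding step of~\cite{LZ}, since the loss depends on the ratio $R/d$ rather than on $R$.

\begin{lemma}\label{lem:moments}
Let $R\geq d\geq1$. If $g$ is supported on at most $2^d$ sets, each of size at most $R$, then
$$|g(\varnothing)|\leq(5R/d)^{7d}\,m_d(g).$$
\end{lemma}

\begin{proof}
Let $S$ contain each element of the ground set independently with probability $p$. Define
$$F(p)=\E\,\Bigl|\sum_{x:\ x\cap S=\varnothing}g(x)\Bigr|,\qquad F^*(p)=\max_{0\leq p'\leq p}F(p').$$
Then $F(1)=|g(\varnothing)|$.

Colour the elements of $S$ uniformly and independently with $2d$ colours. For $\beta\subseteq[2d]$, let $S_\beta$ consist of the elements whose colour lies in $\beta$. Push $g$ forward under the map $x\mapsto\{l\in[2d]:x\cap S_{\{l\}}=\varnothing\}$. The resulting function has at most $2^d$ nonzero values. Its moment at $\beta$ is the sum of $g(x)$ over all $x$ disjoint from $S_\beta$, and its value at $[2d]$ is the sum that defines $F(p)$. The set $S_\beta$ contains each element independently with probability $p|\beta|/(2d)$. Therefore Lemma~\ref{lem:small} gives
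$$F(p)\leq5^{2d}\sum_{|\beta|\leq d}F\Bigl(\frac{p|\beta|}{2d}\Bigr)\leq100^dF^*(p/2).$$
It follows that $F^*(p)\leq100^dF^*(p/2)$. Apply this $s=\lceil\log_2(R/d)\rceil$ times. With $p=2^{-s}\leq d/R$, we obtain
$$|g(\varnothing)|\leq100^{d}(R/d)^{7d}F^*(p).$$

By inclusion--exclusion, the sum in the definition of $F$ equals $\sum_{\alpha\subseteq S}(-1)^{|\alpha|}\widehat g(\alpha)$. Lemma~\ref{lem:small}, applied to the pushforward of $g$ under $x\mapsto x\cap\alpha$, gives $|\widehat g(\alpha)|\leq5^{|\alpha|}m_d(g)$. Also, $\widehat g(\alpha)=0$ unless $\alpha$ is contained in a set of the support. Thus
$$F^*(p)\leq\sum_\alpha p^{|\alpha|}|\widehat g(\alpha)|\leq2^d(1+5p)^Rm_d(g)\leq(2e^5)^dm_d(g).$$
Since $200e^5<5^7$, the lemma follows.
\end{proof}

\subsection{A Recovery Theorem}

We now isolate the two properties of the noise that the algorithm uses. Both refer to an auxiliary channel $T$, which in our applications is the given noise followed by further noise of our own choosing.

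\begin{definition}
Let $d\geq1$, $\Lambda\geq1$ and $0<\kappa\leq1$. A noise $K$ is \emph{$(d,\Lambda,\kappa)$-admissible} if there is a linear map $T:\R[S_n]\to\R[\cZ]$, sending each permutation to an efficiently samplable probability distribution, with the following properties.
\begin{enumerate}
\item[(R)] For every partial injection $\alpha$ with $|\alpha|\leq d$, there is a map $A_\alpha$ of cost $\Lambda^{|\alpha|}$ such that $A_\alpha K=TP_\alpha$ on $\R[S_n]$.
\item[(F)] Let $Y$ be a set of at most $2^d$ injections $[r]\to[n]$, let $c\in Y$, and let $R\geq d/\kappa$. There is a \emph{filter} $E:\cZ\to\{0,1\}$, computable efficiently up to a factor $|Y|$, such that $\phi(x)=\E_{z\sim Tx}E(z)$ depends only on $x|_{[r]}$, and
$$\phi(c)\geq\kappa,\qquad \phi(y)\leq e^{-\kappa R}$$
for every $y\in Y$ that differs from $c$ in more than $R$ positions.
\end{enumerate}
\end{definition}

It is important that $T$ does not depend on $\alpha$. Because of this, all the moments that we estimate belong to one and the same sparse function.

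\begin{theorem}\label{thm:recovery}
Let $d=\lceil2\log_2k\rceil$, and let $K$ be $(d,\Lambda,\kappa)$-admissible. Then $(k,\eps)$-mixtures can be learned under $K$ with
$$\poly\bigl(n,1/\eps,\log(1/\delta)\bigr)\cdot(2\Lambda/\kappa)^{O(d)}$$
samples, arithmetic operations and calls to the procedures in the definition.
\end{theorem}

\begin{proof}
Let $f_r$ be the law of $x|_{[r]}$ for $x\sim f$. We first estimate a single weight when a short list containing the support is known.

\begin{claim}\label{claim:weight}
Suppose we are given a set $Y$ of at most $2^d$ injections that contains the support of $f_r$. For $c\in Y$ and $0<\eta<1$, we can estimate $f_r(c)$ within $\eta$, with probability at least $1-\delta$, in $\poly(n,1/\eta,\log(1/\delta))\,(2\Lambda/\kappa)^{O(d)}$ steps.
\end{claim}

\textit{Proof of Claim~\ref{claim:weight}.} Put $\ell=\ln(e/\kappa)$ and $h=\ln(1/\eta)$, and set
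$$R=\Bigl\lceil\frac{100(d\ell+h)}{\kappa}\Bigr\rceil,\qquad\Gamma=(5R/d)^{7d},\qquad\rho=\frac{\eta\kappa}{10\Gamma}.$$
We have $\ln(5R/d)\leq\ln1000+\ln(1/\kappa)+\ln(\ell+h/d)\leq9\ell+h/d$. Hence
\begin{equation}\label{eq:parameters}
\ln\Gamma\leq63d\ell+7h,\qquad\ln(1/\rho)\leq67d\ell+8h\leq\kappa R.
\end{equation}

Represent $y\in Y$ by the set $\Delta(y)=\{(i,y(i)):y(i)\neq c(i)\}$. Distinct elements give distinct sets, and $\Delta(c)=\varnothing$. Call $y$ \emph{near} if $|\Delta(y)|\leq R$. Take the filter $E$ from (F), and define a function $g$ by
$$g(\Delta(y))=f_r(y)\phi(y)\qquad\text{for near }y,$$
with all other values zero. Let $\mathcal A$ consist of the sets of size at most $d$ that are contained in $\Delta(y)$ for some near $y$. Then $|\mathcal A|\leq2^d(eR/d)^d\leq\Gamma$.

Fix $\alpha\in\mathcal A$. Apply the procedure for $A_\alpha$ to a sample, obtaining $(W,z')$. By (R),
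$$\E[W\,E(z')]=\sum_{y\in Y:\ \alpha\subseteq\Delta(y)}f_r(y)\phi(y).$$
By (F) and \eqref{eq:parameters}, the elements that are not near contribute at most $\rho$ to this sum. Since $|W|\leq\Lambda^d$, Lemma~\ref{lem:hoeffding} shows that $O(\Lambda^{2d}\rho^{-2}\log(\Gamma/\delta))$ repetitions for each $\alpha$ give rational numbers $b_\alpha$ with
$$|b_\alpha-\widehat g(\alpha)|\leq2\rho\qquad\text{for all }\alpha\in\mathcal A,$$
except with probability $\delta/2$.

By linear programming, find a function $g'$, supported on the sets $\Delta(y)$ with $y$ near, such that $|b_\alpha-\widehat{g'}(\alpha)|\leq2\rho$ for all $\alpha\in\mathcal A$. The program is feasible because $g$ is a solution. Every other moment of $g'-g$ of order at most $d$ vanishes, so $m_d(g'-g)\leq4\rho$. Lemma~\ref{lem:moments} now gives
$$|g'(\varnothing)-f_r(c)\phi(c)|\leq4\Gamma\rho.$$

Finally, simulate $T$ on any permutation extending $c$ to obtain a number $\phi'$ with $|\phi'-\phi(c)|\leq\rho$, except with probability $\delta/2$. Then $\phi'\geq\kappa/2$, and
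$$\Bigl|\frac{g'(\varnothing)}{\phi'}-f_r(c)\Bigr|\leq\frac{5\Gamma\rho}{\kappa/2}=\eta.$$
The bound on the number of steps follows from \eqref{eq:parameters}. This proves the claim.

We now find the support. For $\alpha=\{(i,j)\}$, the weight $W$ returned for $A_\alpha$ has mean $\Pr_{x\sim f}[x(i)=j]$, which is either zero or at least $\eps$. Estimating these $n^2$ means within $\eps/3$ determines, for each $i$, the set $V_i$ of values taken at position $i$. Each $V_i$ has at most $k$ elements.

Suppose that the support of $f_{r-1}$ is known; for $r=1$ it consists of the empty map. Let $Y$ be the set of its injective extensions by a value in $V_r$. Then $|Y|\leq k^2\leq2^d$, and $Y$ contains the support of $f_r$. Apply Claim~\ref{claim:weight} to every $c\in Y$ with $\eta=\eps/(3k)$. The estimates exceeding $\eps/2$ identify the support of $f_r$.

After $n$ rounds we know the support of $f$, and we know its weights with total error at most $\eps/3$. Normalizing gives the required distribution. There are at most $n^2+nk^2$ estimates, so it suffices to give each of them failure probability $\delta/(n^2+nk^2)$. We abort if a linear program is infeasible or a recovered support has more than $k$ elements.
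\end{proof}

\section{Mixtures of Noisy Permutations}\label{sec:noise}

\subsection{The Case of Random Walks}\label{subsec:walk}

Throughout this subsection, $H=e^{\cL}$ is a walk noise of width $w$ and intensity $\tau>0$. Put
$$p=\frac{e^{-8\tau}}{4w}.$$
Let $\cE$ keep each position independently with probability $p$ and replace its value by $*$ otherwise. Our auxiliary channel is $T=\cE H$.

The following lemma is the main step. The operator $HP_\alpha H^{-1}$ spreads from the values of $\alpha$ to other values. Each new value matters only if it has not been erased, and so it contributes a factor $p$.

\begin{lemma}\label{lem:restriction}
For every partial injection $\alpha$, there is a map $A_\alpha$ of cost $e^{8\tau|\alpha|}$ with $A_\alpha H=TP_\alpha$.
\end{lemma}

\begin{proof}
Let $I$ be the domain of $\alpha$. Write $\cE=\cE_I\cE'$, where $\cE_I$ acts on the positions in $I$ and $\cE'$ acts on the others. Both commute with the action of $S_n$, and $\cE'$ commutes with $P_\alpha$. Thus
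$$A_\alpha:=\cE_I\,HP_\alpha H^{-1}\,\cE'$$
satisfies $A_\alpha H=\cE HP_\alpha$. It remains to bound its cost.

For an injection $\beta:I\to[n]$, a set $X$ with $\beta(I)\subseteq X\subseteq[n]$ and a map $\omega:[n]\to[n]$, define an operator on $\R[\cZ]$ by
$$O(\beta,X,\omega)\,z=\begin{cases}\omega\circ z,&\text{if }z|_I=\beta\text{ and }X\subseteq\im z,\\0,&\text{otherwise,}\end{cases}$$
where $\omega(*)=*$. Call $\gamma=(\beta,X,\omega)$ an \emph{instruction} if $\omega$ is the identity outside $X$, and write $|\gamma|=|X|$. Note that $P_\alpha=O(\gamma_0)$ for the instruction $\gamma_0=(\alpha,\alpha(I),\mathrm{id})$.

\begin{claim}\label{claim:commutator}
For each instruction $\gamma$ there is a finite list $\mathcal N(\gamma)$ of pairs $(a,\gamma')$, with $a\in\R$ and $\gamma'$ an instruction, such that
$$\cL\,O(\gamma)-O(\gamma)\,\cL=\sum_{(a,\gamma')\in\mathcal N(\gamma)}a\,O(\gamma'),\qquad
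\sum_{(a,\gamma')\in\mathcal N(\gamma)}|a|\,v^{|\gamma'|-|\gamma|}\leq8\tau|\gamma|$$
for all $0<v\leq1/(4w)$.
\end{claim}

\textit{Proof of Claim~\ref{claim:commutator}.} Let $\gamma=(\beta,X,\omega)$. For every step $\sigma$,
\begin{equation}\label{eq:two-terms}
\sigma\,O(\gamma)=O(\beta,X,\sigma\omega),\qquad O(\gamma)\,\sigma=O(\sigma^{-1}\beta,\sigma^{-1}X,\omega\sigma).
\end{equation}
If $\sigma$ fixes every point of $X\cup\omega(X)$, these two operators are equal and cancel in the commutator. The remaining steps have total rate at most $2\tau|\gamma|$.

Fix such a step. Each operator in \eqref{eq:two-terms} has the form $O(\beta_1,X_1,\omega_1)$ with $|X_1|=|\gamma|$. Let $F$ be the set of points outside $X_1$ that $\sigma$ moves. Then $|F|\leq w$, and $\omega_1$ is the identity outside $X_1\cup F$. For $F_1\subseteq F$, let $\omega_{F_1}$ agree with $\omega_1$ on $X_1\cup F_1$ and be the identity elsewhere. We have
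\begin{equation}\label{eq:expansion}
O(\beta_1,X_1,\omega_1)=\sum_{\substack{F_1,F_2\subseteq F\\F_1\cap F_2=\varnothing}}(-1)^{|F_2|}\,O(\beta_1,X_1\cup F_1\cup F_2,\omega_{F_1}).
\end{equation}
To see this, apply the right side to $z$. Only sets $F_1,F_2\subseteq F\cap\im z$ contribute. The sum over $F_2$ then vanishes unless $F_1=F\cap\im z$, and in that case $\omega_{F_1}\circ z=\omega_1\circ z$.

Every triple on the right of \eqref{eq:expansion} is an instruction, and
$$\sum_{F_1,F_2}v^{|F_1|+|F_2|}=(1+2v)^{|F|}\leq e^{1/2}<2.$$
List all these instructions, with coefficients $\pm\lambda_\sigma$, for both operators in \eqref{eq:two-terms} and all the remaining steps. The weighted sum is at most $2\tau|\gamma|\cdot2\cdot2$, which proves the claim.

Expand $e^{\cL}P_\alpha e^{-\cL}$ in nested commutators and apply Claim~\ref{claim:commutator} repeatedly. This gives
\begin{equation}\label{eq:series}
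HP_\alpha H^{-1}=\sum_{m\geq0}\frac1{m!}\sum a_1\cdots a_m\,O(\gamma_m),
\end{equation}
where the inner sum runs over the sequences with $(a_l,\gamma_l)\in\mathcal N(\gamma_{l-1})$ for $1\leq l\leq m$.

We sample a term of \eqref{eq:series} by the following process on the time interval $[0,1]$. Put $v(s)=e^{-8\tau s}/(4w)$, and start at $\gamma_0$. While the state is $\gamma$, a clock rings at rate $8\tau|\gamma|$. If it rings at time $s$, choose the entry $(a,\gamma')\in\mathcal N(\gamma)$ with probability
$$\frac{|a|\,v(s)^{|\gamma'|-|\gamma|}}{8\tau|\gamma|}$$
and move to $\gamma'$. With the remaining probability, abort and return the weight $W=0$. By Claim~\ref{claim:commutator}, these probabilities sum to at most $1$.

The process is efficient. The expected number of rings is at most $8\tau n$. At each ring, we choose the step and one of the two operators in \eqref{eq:two-terms} with probability $\lambda_\sigma(1+2v(s))^{|F|}/(8\tau|\gamma|)$. We then place each point of $F$ independently in $F_1$, in $F_2$ or in neither, with odds $v(s):v(s):1$.

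Let $\gamma(s)$ be the state at time $s$. The density of a run without abortion, with given entries at times $s_1<\cdots<s_m$, is
$$\prod_{l=1}^m|a_l|\,v(s_l)^{|\gamma_l|-|\gamma_{l-1}|}\cdot\exp\Bigl(-8\tau\int_0^1|\gamma(s)|\,ds\Bigr)
=|a_1\cdots a_m|\,\frac{v(1)^{|\gamma_m|}}{v(0)^{|\gamma_0|}}.$$
The equality holds because $\ln v(s)^{|\gamma(s)|}$ has derivative $-8\tau|\gamma(s)|$ between jumps. Now $v(1)=p$ and $v(0)=pe^{8\tau}$. Integrating over the times, we see that this sequence of entries has probability
\begin{equation}\label{eq:path}
\frac{|a_1\cdots a_m|}{m!}\;p^{|\gamma_m|-|I|}\,e^{-8\tau|I|}.
\end{equation}

Finally, let $z\in S_n$ be the input, and let $\gamma_m=(\beta,X,\omega)$ be the final state. If $z|_I\neq\beta$, return $W=0$. Otherwise, keep all positions in $z^{-1}(X)$, keep each other position independently with probability $p$, compose with $\omega$, and apply $\cE_I$. Return the result with the weight
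$$W=\operatorname{sign}(a_1\cdots a_m)\,e^{8\tau|I|}.$$
When $z|_I=\beta$, the erasure $\cE'$ leaves $X$ in the image with probability exactly $p^{|X|-|I|}$, and we have sampled $\cE'z$ conditioned on this event. Hence, given the run, the output is distributed as $p^{-(|X|-|I|)}\cE_I\,O(\gamma_m)\,\cE'z$. Comparing \eqref{eq:path} with \eqref{eq:series} shows that the weighted output has mean $A_\alpha z$.
\end{proof}

To construct the filter, we invert the motion of a single value and use concentration for a sum over many positions.

\begin{lemma}\label{lem:walk-filter}
For every $d\geq1$, the channel $T$ satisfies \textup{(F)} with a constant $\kappa$ such that $\ln(1/\kappa)=O(\tau+\log w)$.
\end{lemma}

\begin{proof}
For a function $h:[n]\to\R$, put $(Lh)(j)=\sum_\sigma\lambda_\sigma(h(\sigma j)-h(j))$. This operator has norm at most $2\tau$ on $\ell_\infty$. For $i\in[r]$ and $0\leq s\leq1$, define
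$$\psi_{i,s}=e^{-sL}\mathbf 1_{\{c(i)\}},\qquad\text{so that}\qquad\|\psi_{i,s}\|_\infty\leq e^{2\tau}.$$
Fix $y\in Y$. Let $D$ be the set of positions where $y$ and $c$ differ, and let $u=|D|$. Consider the statistic
$$W_y(z)=\frac1p\sum_{i\in D:\ z(i)\neq*}\psi_{i,1}(z(i)).$$

Let $\pi_s$ be the walk at time $s$, and fix $x\in S_n$. Since $\partial_s\psi_{i,s}+L\psi_{i,s}=0$, the process
$$B_s=\sum_{i\in D}\psi_{i,s}(\pi_s(x(i)))$$
is a martingale. Its initial value is $u$ if $x$ extends $c$, and is $0$ if $x$ extends $y$. It jumps at total rate at most $\tau u$, and each jump has size at most $b=2we^{2\tau}$.

Let $|\theta|\leq1/b$. A possible jump of size $J$ contributes its rate times $e^{\theta B_s}(e^{\theta J}-1-\theta J)$ to the drift of $e^{\theta B_s}$, and $e^{\theta J}-1-\theta J\leq\theta^2b^2$. Therefore
$$\E\,e^{\theta(B_1-B_0)}\leq\exp(\tau u\theta^2b^2).$$
Taking $\theta=\pm1/(8(1+\tau)b^2)$ gives
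$$\Pr\bigl[|B_1-B_0|\geq u/4\bigr]\leq2\exp\Bigl(-\frac{u}{64(1+\tau)b^2}\Bigr).$$
Given $\pi_1$, the statistic $W_y$ has mean $B_1$ over the erasures. By Lemma~\ref{lem:hoeffding},
$$\Pr\bigl[|W_y-B_1|\geq u/4\bigr]\leq2\exp(-up^2e^{-4\tau}/8).$$
Thus $\Pr[|W_y-B_0|\geq u/2]\leq4e^{-\kappa_0u}$, where $\kappa_0\leq1$ is the smaller of the two constants in these exponents. Note that $\ln(1/\kappa_0)=O(\tau+\log w)$.

Set $\kappa=\kappa_0/4$, so that $\kappa_0R\geq4d$. Let $E(z)=1$ exactly when $W_y(z)>u/2$ for every $y\in Y$ whose distance $u$ from $c$ exceeds $R$. The filter reads only the positions in $[r]$. A union bound gives $\phi(c)\geq1-2^d\cdot4e^{-4d}\geq\frac12\geq\kappa$. For every such $y$, we have $\phi(y)\leq4e^{-\kappa_0R}\leq e^{-\kappa R}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
By Lemmas~\ref{lem:restriction} and~\ref{lem:walk-filter}, the noise is $(d,e^{8\tau},\kappa)$-admissible for every $d$, with $\ln(1/\kappa)=O(\tau+\log w)$. Theorem~\ref{thm:recovery} gives the first assertion. For $H_t$, take $w=2$, $\tau=2t/n$ and $N=\binom n2$.
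\end{proof}

\subsection{The Case of Cayley--Mallows Noise}\label{subsec:mallows}

Let $d=\lceil2\log_2k\rceil$ and $q\geq25\log_2k$, so that $d\leq(q-1)/8$. Put
$$m=\min\Bigl\{n,\Bigl\lfloor\frac{q-1}8\Bigr\rfloor\Bigr\}.$$
Let $C\subseteq[n]$ be a uniformly random set of size $n-m$. We use the auxiliary channel $T=\E_C[e_C]\,M_q$.

The factors in Lemma~\ref{lem:jucys} need not be invertible. However, they become invertible, with controlled norm, once most values have been shuffled.

\begin{lemma}\label{lem:mallows-restriction}
The channel $T$ satisfies \textup{(R)} with $\Lambda=4(q+n)/(q-1)$.
\end{lemma}

\begin{proof}
Let $j_1,\dots,j_s$ be the values of $\alpha$, where $s\leq d$. Define
$$V_0=[n]\setminus\{j_1,\dots,j_s\},\qquad V_l=V_{l-1}\cup\{j_l\},\qquad X_l=\sum_{v\in V_{l-1}}(v\,j_l).$$
By Lemma~\ref{lem:jucys}, $Q_{[n]}=\Pi\,Q_{V_0}$ with $\Pi=(q+X_s)\cdots(q+X_1)$.

Fix $C$, and put $A=C\cap V_0$ and $e=e_A$. Then $n-|A|\leq m+d\leq(q-1)/4$, and $e$ commutes with each $X_l$. Write $X_l=X'+X''$, where $X'$ contains the terms with $v\in A$. Both parts commute with $e$. With $e^+=e_{A\cup\{j_l\}}$, Lemma~\ref{lem:jucys} gives
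$$(q+X_l)e=B+X''e,\qquad\text{where }B=(q-1)e+(|A|+1)e^+.$$
In the algebra $e\R[S_n]e$, whose identity is $e$, the element $B$ has the inverse
$$B^{-1}=\frac1{q-1}\Bigl(e-\frac{|A|+1}{q+|A|}\,e^+\Bigr).$$
Here $\|B^{-1}\|_1\leq2/(q-1)$ and $\|X''\|_1\leq(q-1)/4$. Hence the series
$$U_l=\sum_{h\geq0}(-B^{-1}X'')^hB^{-1}$$
converges, and it satisfies $U_l=U_le$ and $U_l(q+X_l)=e$.

Its $h$th term is an explicit product of signed combinations of transpositions and uniform distributions on subgroups, with total absolute weight at most $2^{-h}\cdot2/(q-1)$. Choosing $h$ with probability $2^{-h-1}$ shows that multiplication by $U_l$ has cost $4/(q-1)$. Multiplication by $q+X_l$ has cost $q+n$.

Put $U=U_1\cdots U_s\,e$. Then $UQ_{[n]}=eQ_{V_0}$, which lies in $\R[S_{V_0}]$ and so commutes with $P_\alpha$. Since $e$ commutes with $\Pi$ and $e_Ce=e_C$, we obtain
$$e_C\,\Pi\,P_\alpha\,U\,Q_{[n]}=e_C\,\Pi\,e\,Q_{V_0}P_\alpha=e_C\,Q_{[n]}P_\alpha.$$
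Thus $A_\alpha=\E_C[e_C\,\Pi\,P_\alpha\,U]$ satisfies $A_\alpha M_q=TP_\alpha$, and it has cost $\Lambda^s$.
\end{proof}

For a class function, a filter can be obtained simply by counting agreements with the centre.

\begin{lemma}\label{lem:class-filter}
Let $T$ be multiplication by a conjugation-invariant random permutation $\pi$ with $\Pr[\pi(1)=1]\geq\mu$. Then \textup{(F)} holds with $\kappa=\mu/100$.
\end{lemma}

\begin{proof}
Put $u=\lceil R/3\rceil$ and $s=\lceil\mu u/4\rceil$. Call $y\in Y$ \emph{far} if it differs from $c$ in more than $R$ positions. Among the pairs $\{y(i),c(i)\}$ with $y(i)\neq c(i)$, each meets at most two others. So, for each far $y$, we can greedily choose a set $I_y$ of $u$ positions whose pairs are disjoint. Let $E(z)=1$ exactly when, for every far $y$, the equality $z(i)=c(i)$ holds for at least $s$ positions $i\in I_y$. If no element is far, then $E=1$ and there is nothing to prove. We may therefore assume that $n\geq2u$ and $\mu n>\mu R\geq100d$.

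With probability at least $\mu/2$, the permutation $\pi$ has at least $\mu n/2$ fixed points. Given their number, the fixed points form a uniformly random set. Since $\mu u\geq33d$, Lemma~\ref{lem:hoeffding} gives
$$\phi(c)\geq\frac\mu2\bigl(1-2^de^{-\mu u/16}\bigr)\geq\frac\mu4.$$

Now let $y$ be far, and fix $s$ positions in $I_y$. Conjugate by permutations that fix the corresponding $s$ values $y(i)$. This shows that $\pi$ sends these values to every ordered $s$-tuple of other points with the same probability. That probability is at most $(n-2s+1)^{-s}\leq(2/n)^s$. Hence
$$\phi(y)\leq\binom us\Bigl(\frac2n\Bigr)^s\leq\Bigl(\frac{8e}{\mu n}\Bigr)^s\leq e^{-s}\leq e^{-\kappa R}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mallows}]
The channel $T$ is conjugation-invariant. Since $m\geq\min\{n,q/16\}$, it fixes a given point with probability at least
$$\frac mn\cdot\frac q{q+n-1}\geq\frac1{16}\Bigl(\frac q{q+n}\Bigr)^2.$$
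By Lemmas~\ref{lem:mallows-restriction} and~\ref{lem:class-filter}, $M_q$ is $(d,\Lambda,\kappa)$-admissible with $\ln(2\Lambda/\kappa)=O(\log(2+n/q))$. The result follows from Theorem~\ref{thm:recovery}.
\end{proof}

\subsection{A Lower Bound for the Heat Kernel}\label{subsec:lower}

Let $m=\lfloor n/2\rfloor$ and $s_l=(2l-1\ \,2l)$ for $1\leq l\leq m$. Let $f_+$ and $f_-$ be uniform on the even and on the odd elements of the group generated by these transpositions. Their supports are disjoint and have size $k=2^{m-1}$. Moreover,
$$\tfrac12(f_+-f_-)=\xi:=\prod_{l=1}^m\frac{1-s_l}2.$$
This is the usual parity example from the cube. A direct $\ell_2$ estimate for $H_t\xi$ would lose a factor $\sqrt{n!}$. We avoid this loss by first waiting until most points lie in long cycles.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the random transposition walk $\pi_s$ with steps at rate $1$, so that $\pi_t$ has law $H_t$. Call a cycle \emph{long} if its length exceeds $\log_2n$. Let $\theta$ be the first time at which at least $9n/10$ points lie in long cycles. By Lemma~\ref{lem:cycles} in Appendix~\ref{app:cycles},
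\begin{equation}\label{eq:stopping}
\Pr[\theta>t/2]\leq e^{n-t/800}.
\end{equation}

Suppose that $\theta\leq t/2$. Condition on $\theta$, on the set $V$ of points in long cycles of $\pi_\theta$, on the restriction $\sigma$ of $\pi_\theta$ to the complement of $V$, and on its cycle type on $V$. By conjugation invariance, $\pi_\theta$ then has law $\nu\sigma$, where $\nu$ is uniform on a conjugacy class of $S_V$.

Put $v=|V|$. The elements of this class have at most $n/\log_2n$ cycles. A permutation of $V$ with $a_i$ cycles of length $i$ has a centralizer of order $\prod_ii^{a_i}a_i!\leq n^{\sum_ia_i}$, which here is at most $2^n$. Therefore
\begin{equation}\label{eq:density}
\|\nu\|_2^2\leq2^n/v!.
\end{equation}

Let $\xi_V$ be the product of the factors of $\xi$ whose pairs lie inside $V$. The number $m'$ of these pairs is at least $m-n/10\geq n/3$. Define
$$\mathcal D=\sum_{\{a,b\}\subseteq V}\bigl(1-(a\,b)\bigr),\qquad H^V=\exp\Bigl(-\frac{t\,\mathcal D}{n(n-1)}\Bigr).$$
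The generator of the full walk is central, so it commutes with $\mathcal D$. Since $t-\theta\geq t/2$, the distribution $H_{t-\theta}$ is therefore a probability distribution times $H^V$. Also, $\sigma$ commutes with $\xi_V$, and each other factor of $\xi$ has $\ell_1$ norm $1$. Hence
\begin{equation}\label{eq:reduce}
\|H_{t-\theta}\,\nu\sigma\,\xi\|_1\leq\|H^V\nu\,\xi_V\|_1\leq\sqrt{v!}\,\|H^V\xi_V\nu\|_2.
\end{equation}

\begin{claim}\label{claim:gap}
If $g\in\xi_V\R[S_V]$, then $\langle g,\mathcal Dg\rangle\geq\frac12m'(v-2)\|g\|_2^2$.
\end{claim}

\textit{Proof of Claim~\ref{claim:gap}.} Let $\{a,b\}$ be one of the $m'$ pairs, and let $c\in V\setminus\{a,b\}$. Since $(a\,b)g=-g$, the function $g$ has no component invariant under $S_{\{a,b,c\}}$. On the two nontrivial irreducible representations of this group, $(a\,b)+(a\,c)+(b\,c)$ acts as $0$ and $-3$. Consequently,
$$\bigl\langle g,\bigl(2-(a\,c)-(b\,c)\bigr)g\bigr\rangle\geq\|g\|_2^2.$$
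Sum over all the pairs and all $c$. Each transposition is counted at most twice, and each term of $\mathcal D$ is positive semidefinite. This proves the claim.

The subspace $\xi_V\R[S_V]$ is invariant under $\mathcal D$. Since $m'\geq n/3$ and $v-2\geq4n/5$, Claim~\ref{claim:gap} shows that $H^V$ contracts it by a factor of at most $e^{-t/8}$. By \eqref{eq:density}, the right side of \eqref{eq:reduce} is at most $2^{n/2}e^{-t/8}$. Average over the conditioning and add \eqref{eq:stopping}. For $t\geq1600n$, this gives
$$\|H_t\xi\|_1\leq e^{n-t/800}+2^{n/2}e^{-t/8}\leq2e^{-t/1600}\leq2k^{-t/(800n)}.$$

The left side is the total variation distance between $H_tf_+$ and $H_tf_-$. An algorithm as in the theorem distinguishes these two laws with probability at least $2/3$. Its number of samples times $\|H_t\xi\|_1$ must therefore be at least $1/3$, which proves the theorem.
\end{proof}

\appendix
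\section{Long cycles in the random transposition walk}\label{app:cycles}

\begin{lemma}\label{lem:cycles}
Start the random transposition walk at the identity, with steps at rate $1$. Let $\theta$ be the first time at which at least $9n/10$ points lie in cycles of length greater than $\log_2n$. For all sufficiently large $n$ and all $s\geq0$,
$$\Pr[\theta>s]\leq e^{n-s/400}.$$
\end{lemma}

\begin{proof}
Put $\ell=\log_2n$. Call a cycle \emph{short} if its length is at most $\ell$, and let $S_s$ be the number of short cycles at time $s$. Each step either merges two cycles or splits one.

\emph{Merges.} A merge never increases $S_s$, and a merge of two short cycles decreases it by at least $1$. Before time $\theta$, more than $n/10$ points lie in short cycles. The probability that a step merges two of these cycles is therefore at least
$$\frac{(n/10)(n/10-\ell)}{n(n-1)}\geq\frac1{200}.$$

\emph{Splits.} A split increases $S_s$ by at most $2$. It can increase $S_s$ only if the two transposed points are within distance $\ell$ along their cycle. This has probability at most $2\ell/(n-1)$.

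\emph{Conclusion.} Before time $\theta$, the drift of $e^{S_s}$ is at most
$$e^{S_s}\Bigl(-\frac{1-e^{-1}}{200}+\frac{2\ell(e^2-1)}{n-1}\Bigr)\leq-\frac{e^{S_s}}{400}$$
for large $n$. Hence $\exp\bigl(S_{s\wedge\theta}+(s\wedge\theta)/400\bigr)$ is a supermartingale. Its initial value is $e^n$, and it is at least $e^{s/400}$ on the event $\theta>s$. Markov's inequality completes the proof.
\end{proof}

\end{document}
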